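# Top-Heavy Quotients of the Cyclic Dyer Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cyclic and affine Tamari lattices are finite quotients of the cyclic Dyer lattice of translation-invariant total orders with period $n$. We study all of its finite quotients at once. If a finite quotient contracts no atom and has $h_k$ elements with $k$ lower covers, we prove that $h_k\le h_j$ whenever $k\le j\le n-k$, and we realize each inequality by an order-raising injection. In particular, this applies to finite quotients of the extended weak order of the affine symmetric group. Unlike quotients of the weak order on permutations, these lattices need not have quotientopes: we show that one exists if and only if $h_n=1$. In its place, we construct a graded algebra with Hilbert function $(h_k)$ and prove a Lefschetz theorem for it using a family of $n$-dimensional polytopes.

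## 1. Introduction

The Hasse diagram of the Tamari lattice is the graph of the associahedron. Reading [Rea] associated a fan to every lattice quotient of the weak order on the symmetric group. Pilaud and Santos [PS] proved that these are the normal fans of polytopes, called *quotientopes*, and Padrol, Pilaud, and Ritter [PPR] rebuilt these polytopes from *shard polytopes*.

The weak order on the affine symmetric group is not a lattice. It is contained in Dyer's extended weak order, which is a lattice and is a quotient of the *cyclic Dyer lattice* $\mathsf{CDyer}$ [BS, Bar]. Barkley and Defant [BD] found two finite quotients of $\mathsf{CDyer}$, the cyclic and affine Tamari lattices. They observed, using work of Fei, that both are graphs of polytopes, and they asked for a better understanding of this geometry.

One might hope that every finite quotient $L$ of $\mathsf{CDyer}$ has a quotientope. This fails, because $L$ can have several "top-dimensional faces." Our main result is that $L$ nevertheless obeys the inequalities that Hodge theory imposes on a polytope. Let $h_k$ be the number of elements of $L$ with $k$ lower covers. If $L$ contracts no atom, then
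$$h_k\le h_j\qquad\text{whenever }k\le j\le n-k .$$
This is an analogue of the top-heavy theorems for Bruhat intervals [BE] and geometric lattices [HW, BHMPW]. When a quotientope exists, one expects it from the argument of Björner and Ekedahl applied to a toric variety. In general, there is no single polytope to which that argument applies. We treat only affine type $A$.

Section 2 collects background. Section 3 classifies the elements of $L$ with $n$ lower covers. Section 4 attaches a hyperplane arrangement, called a *chart*, to each element, and shows that every chart appears inside an $n$-dimensional one. Section 5 constructs substitutes for shard polytopes that are compatible with every congruence at once. In Section 6, we prove the Lefschetz theorem (Theorem 6.3) and the top-heavy theorem (Theorem 6.4). Section 7 determines which finite quotients have quotientopes (Theorem 7.1) and which have regular Hasse diagrams. Section 8 suggests future work.

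Several of our tools adapt known ideas. Describing cohomology by a filtered ring of functions on fixed points goes back to Carrell and Lieberman [CL]. Our triangular basis is modeled on the classes of Guillemin and Zara [GZ]. Extracting matchings from a Lefschetz operator is due to Stanley [Sta].

## 2. Preliminaries

### 2.1. Lattices

We write $d(x)$ for the number of lower covers of $x$. An *edge* is a cover relation. If $j$ is join-irreducible, then $j_*$ denotes its unique lower cover.

We use the following facts about finite semidistributive lattices [FJN, Brn]. Each edge $u\lessdot x$ has a *label*, the unique join-irreducible $j$ with $j\le x$, $j\not\le u$, and $j_*\le u$. The labels of the edges below $x$ are distinct, and their join is $x$. A congruence contracts an edge with label $j$ if and only if it contracts $j_*\lessdot j$, in which case we say that it contracts $j$. Finally, there are as many elements with $k$ upper covers as with $k$ lower covers.

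A *finite quotient* of a complete lattice $C$ is a finite lattice $L$ with a surjective complete lattice homomorphism $t\mapsto[t]$ from $C$. We write $t\equiv t'$ if $[t]=[t']$. The fibers are intervals, and $\hat x$ denotes the least lift of $x\in L$.

**Lemma 2.1.** *The map $t\mapsto[t]$ is a bijection from the lower covers of $\hat x$ to the lower covers of $x$.*

*Proof.* Suppose $t\lessdot\hat x$. Then $[t]<x$. If $[t]<v\le x$, then $t<t\vee\hat v\le\hat x$, so $v=x$. Hence $[t]\lessdot x$. Distinct lower covers of $\hat x$ have join $\hat x$, so they have distinct images. Given $u\lessdot x$, the meet of $\hat x$ with the greatest lift of $u$ is a lower cover of $\hat x$ with image $u$. ∎

### 2.2. TITOs

Fix $n\ge2$. A *translation-invariant total order* (TITO) is a total order $t$ on $\mathbb Z$ such that $a\prec_t b$ if and only if $a+n\prec_t b+n$. We consider pairs $(a,b)$ with $a<b$ up to translation by multiples of $n$, and we call $b-a$ the *length* of the pair. The pair is an *inversion* of $t$ if $b\prec_t a$. The lattice $\mathsf{CDyer}$ is the set of TITOs ordered by containment of inversion sets.

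An inversion $(a,b)$ is a *lower wall* if $b$ immediately precedes $a$. If $a\not\equiv b\pmod n$, then *flipping* this wall swaps $a+kn$ and $b+kn$ for all $k$. Otherwise $b=a+n$, and flipping reverses the order on $a+n\mathbb Z$. We need the following results of [BS, Bar]; see also [BD, Section 3].

- **(T1)** $\mathsf{CDyer}$ is a complete lattice. The inversion set of a join is the transitive closure of the union of the inversion sets, and the dual statement holds for meets and non-inversions. Hence, restriction to a finite interval of integers is a complete homomorphism to the weak order on permutations, which is semidistributive.
- **(T2)** The lower covers of a TITO are its flips at lower walls. In particular, there are at most $n$ of them.
- **(T3)** A TITO is a concatenation of finitely many *blocks*. Each block is a union of residue classes and is order-isomorphic to $\mathbb Z$.

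The extended weak order is the quotient that contracts the flips at the walls $(a,a+n)$.

### 2.3. Fans

Let $\Sigma$ be a projective simplicial fan in a $k$-dimensional real vector space with a volume form. Let $H(\Sigma)$ be the ring of continuous conewise polynomial functions, modulo the ideal generated by the linear forms. For a chamber $\sigma$, let $f_\sigma$ be the polynomial that agrees with $f$ on $\sigma$. Let $e_\sigma$ be the product of the $k$ inward linear forms defining $\sigma$, scaled so that their wedge is the volume form up to sign.

- **(H1)** [Bri] The ring $H(\Sigma)$ is generated in degree $1$. If $f$ is homogeneous of degree less than $k$, then $\sum_\sigma f_\sigma/e_\sigma=0$. In degree $k$, this sum is a constant $\int f$, which is unchanged by refining $\Sigma$. The pairing $\int ff'$ on $H(\Sigma)$ is perfect.
- **(H2)** For each cone $\tau$, there is a restriction homomorphism from $H(\Sigma)$ to the ring $H(\Sigma/\tau)$ of the star of $\tau$. To restrict a conewise linear function, one subtracts a linear form that agrees with it on $\tau$ and passes to the quotient by $\operatorname{span}\tau$.
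- **(H3)** Suppose $\Sigma$ refines the normal fan $\Delta$ of a $k$-dimensional polytope with support function $\varphi$. Let $B\subseteq H(\Sigma)$ be the subalgebra generated by the functions that are linear on each cone of $\Delta$. Then multiplication by $\varphi^{k-2i}$ is injective on $B_i$ for $i\le k/2$.

Statement (H3) combines two theorems. By the decomposition theorem [BBFK, BL], the intersection cohomology of $\Delta$ is a direct summand of $H(\Sigma)$ as a module over the conewise polynomials on $\Delta$. This summand contains $1$, so it contains $B$. It satisfies the hard Lefschetz theorem by [Kar].

## 3. Finite Quotients

### 3.1. Truncations

Let $L_\ell$ be obtained by identifying TITOs that have the same inversions of length at most $\ell$. By (T1), $L_\ell$ is a finite quotient of $\mathsf{CDyer}$ and a sublattice of a product of $n$ weak orders. It is therefore semidistributive.

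**Lemma 3.1.** *Every finite quotient $L$ of $\mathsf{CDyer}$ factors through $L_\ell$ for all large $\ell$.*

*Proof.* Inversion sets identify $\mathsf{CDyer}$ with a compact subset of a product of two-point spaces. The fibers over $L$ are intervals, so they are closed. There are finitely many of them, so they are also open. By compactness, they are determined by finitely many coordinates. ∎

From now on, fix a finite quotient $L$ and an integer $\ell\ge n$ such that $L$ factors through $L_\ell$. We assume that $L$ is *essential*, meaning that it contracts no atom of $\mathsf{CDyer}$. By Lemma 3.2 below, the other finite quotients are quotients of the weak order on $\mathfrak S_n$.

The weak order on $\mathfrak S_{n+1}$ is itself an essential quotient, via restriction to $\{0,\dots,n\}$. Indeed, any generic numbers $x_0,\dots,x_n$ extend by the rule $x_{i+n}-x_i=x_n-x_0$, and sorting by $x$ gives a TITO.

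### 3.2. Active partitions

A *partition* is an ordered set partition $\pi=(R_1,\dots,R_r)$ of $\mathbb Z$ into unions of residue classes. The TITOs in which $R_1\prec\dots\prec R_r$ form an interval
$$\mathcal C_\pi\cong\mathcal C(R_1)\times\dots\times\mathcal C(R_r),$$
where $\mathcal C(R)$ is the lattice of translation-invariant total orders on $R$. A congruence on a product of lattices is a product of congruences, so $\equiv$ induces a congruence on each factor.

A *gap* of $R$ is a pair of numerically consecutive elements of $R$. Each gap determines an atom and a coatom of $\mathcal C(R)$. These are complements, so a congruence identifies the atom with the minimum if and only if it identifies the coatom with the maximum. In this case, we say that the gap is *contracted*.

A part of $\pi$ is *active* if none of its gaps is contracted, and $\pi$ is *active* if all of its parts are. The partition with one part is active because $L$ is essential. Let $z_\pi$ be the maximum of $\mathcal C_\pi$. Its $n$ lower walls are the gaps of the parts.

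**Lemma 3.2.** *Suppose the gap $(c,c')$ of a part $R$ is contracted, and let $W=R\cap(c,c+n]$. Then any two elements of $\mathcal C(R)$ that agree on $W$ are congruent.*

*Proof.* Let $s$ be the atom for $(c,c')$. Let $m$ list the sets $W+kn$ by increasing $k$, each in decreasing order. Let $b$ list them by decreasing $k$, each in increasing order. Every gap is an inversion of $s\vee m$, so $s\vee m$ is the maximum. Thus $m$ is congruent to the maximum, and $b\equiv b\wedge m$, which is the minimum.

Given $t$, let $t^-$ list the sets $W+kn$ by increasing $k$, each ordered as in $t$. Then $t^-\le t\le t^-\vee b\equiv t^-$. ∎

**Lemma 3.3.** *Let $\pi'$ be obtained from $\pi$ by merging consecutive parts. If a part $G$ of $\pi'$ contains an active part $R$ of $\pi$, then $G$ is active.*

*Proof.* Suppose the gap $(c,c')$ of $G$ is contracted. Choose the gap $(a,b)$ of $R$ with $a\le c<b$. No translate of $(a,b)$ lies in $(c,c+n]$, so flipping this gap does not change the order on $G\cap(c,c+n]$. By Lemma 3.2, the gap $(a,b)$ is contracted, which is a contradiction. ∎

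**Proposition 3.4.** *The map $\pi\mapsto[z_\pi]$ is a bijection from the active partitions to the elements of $L$ with $n$ lower covers.*

*Proof.* If $d(x)=n$, then $\hat x$ has $n$ lower walls, so all of its blocks are decreasing. Thus $\hat x=z_\pi$ for some $\pi$, and $\pi$ is active because $\hat x$ is a least lift.

Conversely, let $\pi$ be active. It suffices to show that $z_\pi$ is a least lift. Suppose $t\le z_\pi$ and $t\equiv z_\pi$. Every gap is an inversion of $t$, since otherwise $t$ would lie below the flip of $z_\pi$ at that gap. So $t$ is decreasing on each part. Suppose $i\prec_t j$ for some $j$ in an earlier part than $i$. Choose $k>0$ with $j-kn<i$. The pair $(j-kn,i)$ is not an inversion of $z_\pi$, so $j-kn\prec_t i\prec_t j$. This is impossible, so $t=z_\pi$. ∎

**Example 3.5.** For the quotient $L_m$, a part is active exactly when its gaps have length at most $m$. When $m\ge n$, the number $h_n$ is therefore the number of ordered set partitions of an $n$-set. When $n=4$, the lattice $L_2$ is a quotient of the extended weak order and has $h_4=3$. Its nontrivial active partitions separate the even and odd integers.

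## 4. Charts

A *chart* is a pair $(t,S)$, where $t$ is a TITO and $S$ is a set of lower walls of $t$ of length at most $\ell$. Joining $a$ to $b$ for all translates of the walls $(a,b)\in S$ divides $\mathbb Z$ into *runs*. Each run is order-convex and decreasing in $t$.

The space of the chart is $\mathbb R^S$. For $i<j$ in the same run, let $\nu_{ij}(\theta)$ be the sum of the coordinates $\theta_w$ over the walls $w$ between $j$ and $i$, counted with multiplicity. These forms are nonzero, have nonnegative coefficients, and satisfy $\nu_{ij}+\nu_{jk}=\nu_{ik}$. Define $\xi\in\mathbb R^S$ by $\xi_{(a,b)}=b-a$, so that
$$\nu_{ij}(\xi)=j-i>0 .$$

Call $\theta$ *generic* if no $\nu_{ij}$ vanishes on it. For generic $\theta$, let $t_\theta$ be the TITO obtained by reordering each run so that $(i,j)$ is an inversion exactly when $\nu_{ij}(\theta)>0$.

The hyperplanes $\nu_{ij}=0$ with $j-i\le\ell$ form a finite arrangement. The image of $t_\theta$ in $L_\ell$ depends only on the chamber $\sigma$ containing $\theta$, and we write $[\sigma]$ for its image in $L$. Crossing a hyperplane toward the side of $\xi$ moves up in $L_\ell$. The positive orthant is a chamber, and it gives $t$.

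For $y\in L$, the *chart of $y$* consists of $\hat y$ and all of its lower walls. Its space $V_y$ has dimension $d(y)$. The positive orthant has image $y$, and every other chamber has image less than $y$.

For an active partition $\pi$, let $V_\pi$ be the space of the chart of $[z_\pi]$. We identify $V_\pi$ with the space of functions $x\colon\mathbb Z\to\mathbb R$ such that $x_{i+n}-x_i$ is constant on each part, modulo the functions that are constant on each part. Then $\nu_{ij}(x)=x_i-x_j$, and $(z_\pi)_x$ sorts each part by increasing $x$.

**Proposition 4.1.** *For each $y\in L$, there are an active partition $\pi$, a linear surjection $q\colon V_\pi\to V_y$, and a convex open set $U\subseteq V_\pi$ meeting $\ker q$ such that:*

1. *$\nu_{ij}\circ q=\nu_{ij}$ whenever $i<j$ lie in the same run of $\hat y$, and hence $q(\xi)=\xi$;*
2. *$(z_\pi)_x\equiv\hat y_{q(x)}$ for all generic $x\in U$.*

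*Proof.* Let $\pi_0=(R_1,\dots,R_r)$ be the partition into blocks of $\hat y$. Merge consecutive blocks into groups that each contain exactly one active block. If no block is active, use a single group. The resulting partition $\pi$ is active by Lemma 3.3.

For each inactive block $R_i$, choose a set $W_i$ as in Lemma 3.2. Since $\hat y$ is a least lift, the proof of that lemma shows that every inversion of $\hat y$ within $R_i$ lies in a translate of $W_i$. In particular, so does every run in $R_i$.

Define $q(x)_{(a,b)}=x_a-x_b$. Then (1) holds. To see that $q$ is surjective, first prescribe periodic differences between the $\hat y$-consecutive elements of each active block. This determines the constant $\delta=x_{i+n}-x_i$ for its group. Then prescribe $x$ freely on each $W_i$, and extend it to $R_i$ using $\delta$.

We now construct a point $x^*\in\ker q$. An active block is either a single run or a doubly infinite sequence of finite runs. Number its runs consecutively in the order $\hat y$, and let $x^*_i$ be the number of the run containing $i$. This determines $\delta$ for its group; if there is no active block, take $\delta=0$. On each $W_i$, number the runs in the same way, and extend to $R_i$ using $\delta$.

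Finally, add $iM$ to the values on $R_i$, where $M$ is large. Up to translation, there are only finitely many pairs of length at most $\ell$. We can therefore ensure that whenever such a pair meets two blocks of the same group, $x^*$ is smaller on the earlier block.

Let $x$ be generic and close to $x^*$. Let $t\in\mathcal C_{\pi_0}$ sort each block by $x$. By the choice of $M$, the TITOs $t$ and $(z_\pi)_x$ have the same image in $L_\ell$. On each active block and each $W_i$, the function $x$ orders the runs as $\hat y$ does. Within a run, $x_i-x_j=\nu_{ij}(q(x))$. Thus $t$ agrees with $\hat y_{q(x)}$ on every active block and every $W_i$. By Lemma 3.2, $t\equiv\hat y_{q(x)}$. ∎

## 5. Admissible Functions

**Definition 5.1.** A function $g\colon L_\ell\to\mathbb R$ is *admissible* if the following holds for every chart. There is a continuous function $\varphi^g$, linear on each chamber, such that $\varphi^g_\sigma(\xi)-g(\sigma)$ does not depend on the chamber $\sigma$. Here $g(\sigma)$ is the value of $g$ at the image of $\sigma$. A function on $L$ is *admissible* if its pullback to $L_\ell$ is.

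If $\sigma$ and $\sigma'$ are adjacent across the hyperplane $\nu=0$, then
$$\varphi^g_{\sigma'}-\varphi^g_\sigma=\frac{g(\sigma')-g(\sigma)}{\nu(\xi)}\,\nu.\tag{5.1}$$
So $g$ determines $\varphi^g$ up to a linear form.

The *length* $|e|$ of an edge $e=(u\lessdot x)$ of $L_\ell$ is the least length of an inversion of $x$ that is not an inversion of $u$. If $e$ comes from flipping the wall $(a,b)$, then $|e|=b-a$. The *weight* of $g$ on $e$ is
$$\operatorname{wt}_g(e)=\frac{g(x)-g(u)}{|e|}.$$
For a join-irreducible $j$ of $L_\ell$, let $e_j=(j_*\lessdot j)$ and $|j|=|e_j|$.

**Lemma 5.2.** *The weights of an admissible function on the edges $e_j$ can be prescribed arbitrarily.*

*Proof.* Let $I\subset\mathbb Z$ be a nonempty set of diameter at most $\ell$, and let $m_I(t)\in\mathbb Z$ be the last element of $I$ in the order $t$. In a given chart, let $I'$ be the intersection of $I$ with the last run that meets $I$, and let $i_0=\max I'$. With the convention $\nu_{i_0i_0}=0$, the function $\varphi=\max_{i\in I'}\nu_{ii_0}$ satisfies $\varphi_\sigma(\xi)=i_0-m_I(\sigma)$. Hence $m_I$ is admissible.

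Let $j$ be join-irreducible in $L_\ell$. Its least lift $\hat j$ has a unique lower wall $(a,b)$. Let $J$ be the set of integers strictly between $a$ and $b$, and let $K\subseteq J$ consist of those that precede $b$ in $\hat j$.

We claim that $(a,b,K)$ determines $j$. Let $w$ be the permutation of $\{a,\dots,b\}$ that lists $K$ increasingly, then $b$ and $a$, and then $J\setminus K$ increasingly. Let $t$ be the least TITO whose restriction is at least $w$. Then $t\le\hat j$. Since $(a,b)$ is an inversion of $t$ but not of $j_*$, the image of $t$ is $j$. This proves the claim.

Now define
$$f_j=\sum_{K\subseteq I\subseteq J}(-1)^{|I\setminus K|}\,m_{I\cup\{a,b\}} .$$
Let $j'$ be join-irreducible with $|j'|\ge|j|$ and with data $(a',b',K')$. Unless $(a',b')$ is a translate of $(a,b)$, flipping it does not change the order on $\{a,\dots,b\}$, so $f_j$ has weight $0$ on $e_{j'}$.

If $(a',b')=(a,b)$, then $m_{I\cup\{a,b\}}$ has weight $-1$ on $e_{j'}$ when $I\subseteq K'$, and weight $0$ otherwise. By inclusion–exclusion, $f_j$ has weight $-1$ if $K'=K$, and weight $0$ otherwise. The matrix $(\operatorname{wt}_{f_j}(e_{j'}))$ is therefore triangular and invertible. ∎

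The next lemma replaces the usual forcing argument in polygons. Rank-two intervals of $L_\ell$ need not be polygons.

**Lemma 5.3.** *Let $e=(u\lessdot x)$ be an edge of $L_\ell$ with $d(x)\ge2$. There are edges $e^\flat,e_1,\dots,e_r$, all with upper endpoint less than $x$, and real numbers $c_1,\dots,c_r$ such that:*

1. *$e^\flat$ has the same label and length as $e$;*
2. *each $e_i$ is longer than $e$ and is contracted by every congruence that contracts $e$;*
3. *$\operatorname{wt}_g(e)=\operatorname{wt}_g(e^\flat)+\sum_i c_i\operatorname{wt}_g(e_i)$ for every admissible $g$.*

*Proof.* Choose another lower cover $u'$ of $x$. Let $w$ and $w'$ be the walls of the least lift of $x$ that correspond to $u$ and $u'$, and consider the chart on these two walls. Its arrangement consists of the two axes and some lines through the two mixed quadrants.

The positive quadrant gives $x$, and its neighbors give $u$ and $u'$. By (T1), the negative quadrant gives $x_0=u\wedge u'$. Crossing $\theta_w=0$ from the negative quadrant flips the wall $w$. This gives an edge $e^\flat=(x_0\lessdot v)$ with $|e^\flat|=|e|$ and $v\le u'$. Since $v\le x$ and $v\wedge u=x_0$, the label of $e^\flat$ is also the label of $e$.

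Each step across a line other than the axes gives an interval of $L_\ell$. Choose a maximal chain in each such interval, and let $e_1,\dots,e_r$ be all the edges of these chains. The inversions gained along $e_i$ have forms involving both $\theta_w$ and $\theta_{w'}$, so $|e_i|>|e|$.

Suppose a congruence $\sim$ contracts $e$. Then $u'\sim u'\wedge u=x_0$. Every chamber in the quadrant $\theta_w>0>\theta_{w'}$ gives an element of $[x_0,u']$, so these elements are all congruent. A chamber in the quadrant $\theta_{w'}>0>\theta_w$ gives an element $p\in[x_0,u]$ with $p\not\le u'$, and then $p=p\vee x_0\sim p\vee u'=x$. This proves (2).

For (3), sum (5.1) along each of the two paths from the negative quadrant to the positive quadrant. The two sums are equal. Comparing their coefficients of $\theta_w$ gives the identity. ∎

By induction, every edge with label $j$ has length $|j|$. Using Lemma 5.2, choose an admissible function $g_j$ that vanishes at the minimum of $L_\ell$, has weight $1$ on $e_j$, and has weight $0$ on $e_{j'}$ for all $j'\ne j$.

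**Proposition 5.4.** *The functions $g_j$ have the following properties.*

1. *$g_j(x)=0$ unless $x\ge j$.*
2. *If $|e|\ge|j|$, then $\operatorname{wt}_{g_j}(e)$ is $1$ when $e$ has label $j$, and $0$ otherwise.*
3. *If a congruence does not contract $j$, then $g_j$ is constant on its classes.*

*Proof.* Statement (1) says that $g_j$ has weight $0$ on each edge whose upper endpoint is not at least $j$. Statement (3) says that it has weight $0$ on each contracted edge. All three statements about edges hold by definition when the upper endpoint is join-irreducible. They follow in general from Lemma 5.3 by induction on the upper endpoint. For (2), note that each $e_i$ is longer than $j$, so its label is not $j$. ∎

**Corollary 5.5.** *There is a strictly increasing admissible function $\omega\colon L\to\mathbb R$.*

*Proof.* Let $\omega=\sum_j\varepsilon^{|j|}g_j$, where the sum is over the join-irreducibles not contracted in $L$. By Proposition 5.4, $\omega$ descends to $L$. Its weight on an uncontracted edge $e$ is $\varepsilon^{|e|}+O(\varepsilon^{|e|+1})$, which is positive for small $\varepsilon>0$. ∎

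## 6. The Lefschetz Theorem

### 6.1. A graded algebra

Let $F_k$ be the span of the products of at most $k$ admissible functions on $L$, and let $F_{-1}=0$. Define
$$R=\bigoplus_{k\ge 0}R_k,\qquad R_k=F_k/F_{k-1}.$$
This is a graded algebra generated in degree $1$.

For $y\in L$, let $y^\circ$ be its least lift in $L_\ell$. Let $G_y$ be the product of the functions $g_j$ over the $d(y)$ labels $j$ of the edges below $y^\circ$. None of these labels is contracted, so $G_y\in F_{d(y)}$. Since the labels have join $y^\circ$, Proposition 5.4 gives
$$G_y(x)=0\ \text{ unless }x\ge y,\qquad G_y(y)\ne0.\tag{6.1}$$
For the second assertion, if $u\lessdot y^\circ$ has label $j$, then $g_j(u)=0$ and $g_j(y^\circ)=|j|$.

Refine the arrangement in $V_y$ to a projective simplicial fan $\Sigma_y$ by stellar subdivisions of its nonsimplicial cones, in order of decreasing dimension. The positive orthant is not subdivided. Each wall outside the original hyperplanes passes through the point chosen inside a chamber. Choosing these points generically, we can ensure that $e_\sigma(\xi)\ne0$ for all $\sigma$. For a function $p$ on $L$, set
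$$\lambda_y(p)=\sum_{\sigma}\frac{p([\sigma])}{e_\sigma(\xi)},$$
where the sum is over the chambers of $\Sigma_y$. This functional has two properties:

- It is a nonzero multiple of $p(y)$ plus a linear combination of values of $p$ at elements less than $y$.
- It vanishes on $F_{d(y)-1}$, by (H1).

**Theorem 6.1.** *The functions $G_y$ with $d(y)\le k$ form a basis of $F_k$. Hence $\dim R_k=h_k$. The functionals $\lambda_y$ with $d(y)=k$ form a basis of the dual of $R_k$.*

*Proof.* The functions $G_y$ are independent by (6.1). Fix a linear extension of $L$. Given a nonzero $p\in F_k$, let $y$ be the first element with $p(y)\ne0$. Then $\lambda_y(p)\ne0$, so $d(y)\le k$. Subtracting a multiple of $G_y$ moves the first nonzero value later, so induction proves that these functions span.

Finally, $\lambda_y(G_x)=0$ unless $x\le y$, and $\lambda_y(G_y)\neq0$. ∎

The assignment $g\mapsto\varphi^g$ extends to a graded homomorphism $\rho_y\colon R\to H(\Sigma_y)$. To see this, let $Q$ be a homogeneous polynomial of degree $k\le d(y)$, and suppose $Q(g_1,\dots,g_s)\in F_{k-1}$ for some admissible functions $g_1,\dots,g_s$. Let $\psi$ be a product of $d(y)-k$ conewise linear functions. Evaluate the sum in (H1) for $\int Q(\varphi^{g_1},\dots,\varphi^{g_s})\,\psi$ at $\xi$. By assumption, the numerators agree with the values at $\xi$ of a conewise polynomial of degree less than $d(y)$, so the sum is $0$. Since the pairing is perfect, $Q(\varphi^{g_1},\dots,\varphi^{g_s})=0$ in $H(\Sigma_y)$.

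On $R_{d(y)}$, we have $\lambda_y=\int\rho_y$. For an active partition $\pi$, we write $\Sigma_\pi$ and $\rho_\pi$ in the case $y=[z_\pi]$.

**Lemma 6.2.** *If $p\in R_k$ satisfies $\rho_\pi(p)=0$ for every active partition $\pi$, then $p=0$.*

*Proof.* Fix $y$ with $d(y)=k$, and take $\pi$, $q$, and $U$ from Proposition 4.1. Let $g$ be admissible on $L$, and let $\varphi^g_\pi$ and $\varphi^g_y$ be its functions in the two charts. On $U$, consider the difference $\varphi^g_\pi-\varphi^g_y\circ q$. By Proposition 4.1, all of its linear pieces take the same value on $\xi$. It can bend only along hyperplanes that do not contain $\xi$, so it is linear on $U$.

The subspace $\ker q$ is an intersection of hyperplanes of the arrangement in $V_\pi$. Hence, some cone $\tau$ of $\Sigma_\pi$ spans $\ker q$ and has relative interior meeting $U$. The star $\Sigma_\pi/\tau$ is a fan in $V_y$, and the restriction map in (H2) sends the class of $\varphi^g_\pi$ to that of $\varphi^g_y$.

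Since $\int$ is unchanged by refinement, $\lambda_y(p)$ is the integral of the restriction of $\rho_\pi(p)$. It is therefore $0$. Theorem 6.1 now shows that $p=0$. ∎

### 6.2. Top-heaviness

**Theorem 6.3.** *For $k\le n/2$, multiplication by $\omega^{n-2k}$ is an injection from $R_k$ to $R_{n-k}$.*

*Proof.* Let $\pi$ be active. By (5.1), $\varphi^\omega$ is convex on $V_\pi$, and it bends across a wall exactly when the two adjacent chambers have different images in $L$. Thus it is the support function of a polytope $P_\pi$. It bends across all $n$ walls of the positive orthant, so $\dim P_\pi=n$.

By (5.1) again, if $g$ is admissible on $L$, then $\varphi^g$ is linear on every cone of the normal fan of $P_\pi$. So $\rho_\pi(R)$ lies in the subalgebra $B$ of (H3).

If $p\in R_k$ and $\omega^{n-2k}p=0$, then (H3) gives $\rho_\pi(p)=0$. This holds for every active $\pi$, so $p=0$ by Lemma 6.2. ∎

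**Theorem 6.4.** *Let $L$ be an essential finite quotient of $\mathsf{CDyer}$, and let $k\le j\le n-k$. There is an injection*
$$\iota\colon\{x\in L\mid d(x)=k\}\longrightarrow\{y\in L\mid d(y)=j\}$$
*such that $x\le\iota(x)$ for all $x$. In particular, $h_k\le h_j$.*

*Proof.* By Theorem 6.3, the map $\omega^{j-k}\colon R_k\to R_j$ is injective. By Theorem 6.1, the matrix with entries $\lambda_y(\omega^{j-k}G_x)$, for $d(x)=k$ and $d(y)=j$, has rank $h_k$.

The function $\omega^{j-k}G_x$ is supported on the elements that are at least $x$, while $\lambda_y$ involves only elements that are at most $y$. So an entry vanishes unless $x\le y$. A nonzero term in the expansion of a nonzero maximal minor gives $\iota$. ∎

**Corollary 6.5.** *The numbers $h_k-h_{k-1}$ for $0\le k\le(n+1)/2$, where $h_{-1}=0$, form an $M$-sequence.*

*Proof.* In these degrees, they are the Hilbert function of $R/\omega R$, which is generated in degree $1$. ∎

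**Example 6.6.** For $n=3$, the vector $(h_0,h_1,h_2,h_3)$ is $(1,9,15,1)$ for $L_2$ and $(1,21,45,13)$ for $L_3$. In the latter case, the proof of Theorem 6.3 uses thirteen $3$-dimensional polytopes.

## 7. Quotientopes

By a *quotientope* for $L$, we mean a polytope together with a linear function such that:

- the oriented graph of the polytope is the Hasse diagram of $L$;
- at each vertex, every set of downward edges is the set of edges of some face at that vertex.

**Theorem 7.1.** *An essential finite quotient $L$ has a quotientope if and only if $h_n=1$.*

*Proof.* Suppose $P$ is a quotientope. Its top vertex has $n$ edges, so $\dim P\le n$. A vertex with $n$ downward edges is the top vertex of a face whose vertex figure there is a simplex with $n$ vertices. This face has dimension $n$, so it is $P$. Hence $h_n=1$.

Conversely, suppose $h_n=1$. By Proposition 3.4, the only active partition $\pi$ is the one with a single part. Let $P=P_\pi$, oriented by $\xi$.

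*Vertices.* Chambers in the same maximal cone of the normal fan of $P$ have the same image in $L$. Now suppose $[\sigma]=[\sigma']$. Each chamber crossed by a generic segment from $\sigma$ to $\sigma'$ gives an element of $L_\ell$ between the meet and the join of the elements given by $\sigma$ and $\sigma'$. All of these chambers have the same image in $L$, so they give the same vertex. By Proposition 4.1, every element of $L$ occurs. Thus the vertices of $P$ correspond bijectively to the elements of $L$. The function $\xi$ agrees with $\omega$ on them up to a constant.

*Edges.* Each edge of $P$ comes from two adjacent chambers. Suppose their common hyperplane is $x_i=x_j$ with $i\not\equiv j\pmod n$. This hyperplane determines $(i,j)$ up to translation. The two elements of $L_\ell$ therefore differ by one inversion, and we obtain a cover relation of $L$.

The only other hyperplane is $x_i=x_{i+n}$. A generic point on it orders the residue classes, giving a partition $\pi_0$ with $n$ parts. The two chambers have the same images as the minimum and maximum of the Boolean lattice $\mathcal C_{\pi_0}$. At most one part of $\pi_0$ is active, since otherwise Lemma 3.3 would give a second active partition. So we again obtain a cover relation.

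*Faces.* Fix $y\in L$. As in the proof of Lemma 6.2, $\varphi^\omega_\pi$ agrees with $\varphi^\omega_y\circ q$ on $U$, up to a linear form. Hence $P$ has a face isomorphic to the polytope with support function $\varphi^\omega_y$. In this face, the normal cone of $y$ is the positive orthant. So $y$ is a simple vertex of the face, and its neighbors there are all the lower covers of $y$. It follows that every cover relation is an edge of $P$, and that every set of downward edges at $y$ spans a face. ∎

For essential quotients of the weak order on $\mathfrak S_{n+1}$, Theorem 7.1 recovers the existence of the polytopes of [PS]. By Example 3.5, the extended weak order has a finite quotient with no quotientope when $n=4$.

The next corollary resembles the Carrell–Peterson criterion for rational smoothness of Schubert varieties [Car].

**Corollary 7.2.** *The Hasse diagram of an essential finite quotient is $n$-regular if and only if $h_k=h_{n-k}$ for all $k$. In this case, it is the graph of a simple polytope.*

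*Proof.* If the diagram is $n$-regular, then $h_{n-k}$ counts the elements with $k$ upper covers, so it equals $h_k$.

Conversely, suppose $h_k=h_{n-k}$ for all $k$. Then $h_n=1$, so the diagram is the graph of an $n$-dimensional polytope, and every vertex has degree at least $n$. The number of edges is $\sum_k kh_k=n|L|/2$, so every degree is exactly $n$. ∎

The cyclic and affine Tamari lattices are $n$-regular [BD]. They are thus equality cases of the inequalities $h_k\le h_{n-k}$, and for them Theorem 6.4 gives order-raising bijections between complementary levels.

## 8. Future Work

### 8.1. Other Coxeter groups

We have not proved Theorem 6.4 for the extended weak orders of the other affine types. Lemma 5.2 and Proposition 4.1 are the steps that rely most heavily on total orders.

### 8.2. Unimodality

Theorem 6.4 shows that $(h_k)$ increases up to the middle. We do not know whether it is always unimodal.

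### 8.3. Geometry

It would be interesting to glue the toric varieties of the polytopes $P_\pi$ into a projective variety with cohomology ring $R$.
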